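# The approximate gauge integral is Burkill's integral

Claude

*Autonomous unpublished manuscript*

## Abstract

Two classical integrals recover a function from its approximate derivative: Burkill's approximately continuous Perron integral (AP) and the approximate Henstock–Kurzweil integral (AH). The first is contained in the second. The converse turns on whether major and minor functions can be chosen approximately continuous. We show that:

1. the AH-integral and the AP-integral are the same;
2. major and minor functions can even be chosen to differ from the indefinite integral by absolutely continuous functions;
3. the analogue of (1) fails if the sets of density one are fixed in advance.

## 1 Introduction

Not every derivative is Lebesgue integrable. Denjoy repaired this in 1912 by a transfinite construction, and Perron did so in 1914 by trapping the primitive between *major* and *minor* functions. In the 1920s, Hake, Alexandroff and Looman showed that the two integrals agree. It follows from this theory that requiring major and minor functions to be continuous does not change Perron's integral [Sak37, Ch. VIII]. Later, Kurzweil and Henstock obtained the same integral from Riemann sums, using gauges.

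The *approximate* derivative is computed after discarding a set of density zero. An approximately differentiable function may be discontinuous, or even unbounded, so a wider integral is needed to recover it. Burkill defined one in 1932 by Perron's method, with approximately continuous major and minor functions [Bur32]. This is the *AP-integral*. Its gauge counterpart, the *AH-integral*, has been studied by Bullen, Gordon, Chew, Liao and others [Bul83, Gor94, CL93, SS12].

It is easy to see that every AP-integrable function is AH-integrable. The equivalence of the two integrals is asserted in [Bul83], but the converse presents a difficulty. The standard passage from Riemann sums to major functions adds a *variation function* to the indefinite integral. This function is monotone, but it may jump. The argument therefore identifies AH only with the version of Burkill's integral in which the continuity requirement is dropped. For Burkill's original definition, we know of neither a complete proof nor a counterexample. Accounts of both integrals can be found in [Gor94, SSS13].

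For the ordinary gauge integral, Skvortsov removed this difficulty directly, by proving that the variation of a continuous function is continuous [Skv95]. Bongiorno, Di Piazza and Skvortsov treated the full interval basis in higher dimensions [BDS96]. In those settings the indefinite integral is continuous, which an indefinite AH-integral need not be.

Here we settle the approximate case, in a stronger form. Our results are as follows.

1. A function is AH-integrable if and only if it is AP-integrable (Theorem 6.1).
2. If $F$ is its indefinite integral, there is an absolutely continuous $\varphi$ such that $F+\varepsilon\varphi$ is a major function and $F-\varepsilon\varphi$ is a minor function, for every $\varepsilon>0$ (Corollary 6.2).
3. For some fixed choice of sets of density one, the corresponding gauge integral is strictly wider than the corresponding Perron integral (Theorem 4.2).

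We also obtain a short description of the indefinite AP-integrals (Corollary 6.3).

### Notational conventions

- Functions are real-valued and defined on $[0,1]$. Definitions and results transfer to any compact interval.
- $\lambda$ is Lebesgue *outer* measure, so sets need not be measurable. The word "integrable", with no prefix, means Lebesgue integrable.
- For $B\subseteq[0,1]$, we put
$$\overline d(B,x)=\limsup_{h\to0^+}\frac{\lambda(B\cap[x-h,x+h])}{h},$$
and call $B$ *thin at $x$* if $\overline d(B,x)=0$.
- A statement holds for *approximately all $y$ near $x$* if the set of $y\in[0,1]$ where it fails is thin at $x$.
- For a pair of functions $(F,f)$, we write $R(x,y)=F(y)-F(x)-f(x)(y-x)$.

## 2 Approximate integration

We first recall the two integrals. Everything in this section is known.

### 2.1 Burkill's integral

A function $F$ is *approximately continuous* at $x$ if, for every $\varepsilon>0$, we have $|F(y)-F(x)|\le\varepsilon$ for approximately all $y$ near $x$. Its *lower approximate derivate* is
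$$\underline D F(x)=\sup\Big\{c:\ \frac{F(y)-F(x)}{y-x}\ge c\ \text{ for approximately all } y \text{ near } x\Big\}.$$
The upper derivate is defined symmetrically. When the two agree, their common value is the *approximate derivative* $F'_{\rm ap}(x)$.

**Definition 2.1** [Bur32]**.** A *major function* of $f$ is an everywhere approximately continuous function $M$ with $M(0)=0$ and $\underline DM(x)\ge f(x)$ for all $x$. We call $m$ a *minor function* of $f$ if $-m$ is a major function of $-f$.

The function $f$ is *AP-integrable* if it has major and minor functions, and $\inf_M M(1)=\sup_m m(1)$. This number is its *AP-integral*.

### 2.2 The approximate gauge integral

**Definition 2.2.** An *approximate gauge* is a family $S=(S_x)_{x\in[0,1]}$ of subsets of $[0,1]$ such that $x\in S_x$ and $[0,1]\setminus S_x$ is thin at $x$.

A *packing* is a finite family of tagged intervals $([u_i,v_i],x_i)$, where $u_i<v_i$, $x_i\in[u_i,v_i]$, and the intervals do not overlap. It is *$S$-fine* if $u_i,v_i\in S_{x_i}$ for all $i$. It is a *partition* of $[u,v]$ if the union of its intervals is $[u,v]$.

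One often asks for $S_x$ to be measurable. This makes no difference, since a measurable hull of a thin set is thin.

**Definition 2.3.** A function $f$ is *AH-integrable*, with integral $K$, if for every $\varepsilon>0$ there is an approximate gauge $S$ such that
$$\Big|\sum_i f(x_i)(v_i-u_i)-K\Big|<\varepsilon$$
for every $S$-fine partition of $[0,1]$.

We need two standard facts, both found in [Gor94, Ch. 16].

**Lemma 2.4 (approximate Cousin lemma).** *For every approximate gauge $S$, every interval $[u,v]\subseteq[0,1]$ with $u<v$ has an $S$-fine partition.*

**Lemma 2.5 (Saks–Henstock lemma).** *An AH-integrable function $f$ is AH-integrable on every subinterval. Let $F(z)$ be its integral over $[0,z]$, with $F(0)=0$. Then for every $\varepsilon>0$ there is an approximate gauge $S$ such that every $S$-fine packing satisfies*
$$\sum_i\big|F(v_i)-F(u_i)-f(x_i)(v_i-u_i)\big|\le\varepsilon. \tag{1}$$

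We call $F$ the *indefinite AH-integral* of $f$, and define the indefinite AP-integral in the same way. Here is the easy inclusion.

**Proposition 2.6.** *If $M$ and $m$ are major and minor functions of $f$, then $m(1)\le M(1)$. Every AP-integrable function is AH-integrable, with the same integral.*

*Proof.* Given $\varepsilon>0$, let $S_x$ consist of $x$ and those $y\ne x$ for which
$$\frac{M(y)-M(x)}{y-x}\ge f(x)-\varepsilon\qquad\text{and}\qquad\frac{m(y)-m(x)}{y-x}\le f(x)+\varepsilon.$$
This defines an approximate gauge. Split each interval of an $S$-fine partition at its tag, and sum. This gives
$$m(1)-\varepsilon\le\sum_i f(x_i)(v_i-u_i)\le M(1)+\varepsilon.$$
Such partitions exist by Lemma 2.4, so $m(1)\le M(1)$. If $f$ has AP-integral $K$, choose $M(1)$ and $m(1)$ within $\varepsilon$ of $K$. Then every $S$-fine sum is within $2\varepsilon$ of $K$. ∎

## 3 Control functions

It is convenient to replace the sequence of gauges by a single monotone function. The following is the approximate version of a notion of Bendová and Malý [BM11].

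**Definition 3.1.** A strictly increasing function $\psi$ *controls* $(F,f)$ if, for every $x\in[0,1]$ and $\varepsilon>0$,
$$|R(x,y)|\le\varepsilon\,|\psi(y)-\psi(x)|\quad\text{for approximately all } y \text{ near } x.$$

Note that $\psi$ is allowed to be discontinuous.

**Lemma 3.2.** *If $(F,f)$ has a control function $\psi$, then $F$ is approximately continuous everywhere, and $F'_{\rm ap}=f$ almost everywhere.*

*Proof.* Fix $x$ and $\varepsilon>0$. For approximately all $y$ near $x$,
$$|F(y)-F(x)|\le|f(x)|\,|y-x|+\varepsilon\big(\psi(1)-\psi(0)\big).$$
This gives the first assertion. For almost every $x$, the derivative $\psi'(x)$ exists and is finite. At such a point, $|R(x,y)|\le\varepsilon(\psi'(x)+1)|y-x|$ for approximately all $y$ near $x$. ∎

The next proposition is the usual variation construction.

**Proposition 3.3.** *If $F$ is the indefinite AH-integral of $f$, then $(F,f)$ has a control function.*

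*Proof.* For $n\ge1$, let $S^n$ be given by Lemma 2.5 for $\varepsilon=4^{-n}$. Let $V_n(z)$ be the supremum of the sums in (1), over all $S^n$-fine packings in $[0,z]$, including the empty one. Then $V_n$ is nondecreasing, and $0\le V_n\le4^{-n}$.

Suppose $y\in S^n_x$ and $y\ne x$. The interval between $x$ and $y$, tagged by $x$, can be added to any fine packing in $[0,\min\{x,y\}]$. Hence $|R(x,y)|\le|V_n(y)-V_n(x)|$.

Put $\psi(z)=z+\sum_n2^nV_n(z)$. Then $|R(x,y)|\le2^{-n}|\psi(y)-\psi(x)|$ for all $y\in S_x^n$. ∎

To get back to Burkill's integral, we need the control function to be continuous.

**Proposition 3.4.** *Let $\varphi$ be a continuous control function for $(F,f)$, with $F(0)=\varphi(0)=0$. Then for every $\varepsilon>0$, $F+\varepsilon\varphi$ is a major function of $f$, and $F-\varepsilon\varphi$ is a minor function. Moreover, $F$ is the indefinite AP-integral of $f$.*

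*Proof.* The function $M=F+\varepsilon\varphi$ is approximately continuous by Lemma 3.2. For approximately all $y$ near $x$,
$$\frac{M(y)-M(x)}{y-x}=f(x)+\frac{R(x,y)+\varepsilon(\varphi(y)-\varphi(x))}{y-x}\ \ge\ f(x).$$
So $M$ is a major function, and $F-\varepsilon\varphi$ is treated symmetrically. Now restrict to $[0,z]$ and let $\varepsilon\to0$. By the first assertion of Proposition 2.6, the AP-integral over $[0,z]$ exists and equals $F(z)$. ∎

We end this section with a way of producing absolutely continuous control functions from a much weaker estimate. For an integrable $g\ge0$, write
$$X_x(g)=\Big\{y\in[0,1]:\ |F(y)-F(x)|>\Big|\int_x^yg\Big|\Big\}.$$
This set shrinks when $g$ grows.

**Definition 3.5.** An integrable function $g\ge1$ *weakly dominates* $F$ if, for every $x\in[0,1]$ and $\eta>0$, there is $C>0$ such that $\overline d\big(X_x(Cg),x\big)\le\eta$.

The constant may depend on both $x$ and $\eta$. We absorb it by the familiar device of inflating $g$ near a null set.

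**Proposition 3.6.** *Suppose $F'_{\rm ap}=f$ almost everywhere, and some $g$ weakly dominates $F$. Then $(F,f)$ has an absolutely continuous control function.*

*Proof.* Let $N$ be the null set where $F'_{\rm ap}=f$ fails. For $j\ge1$, choose a relatively open set $G_j\supseteq N$ with $\int_{G_j}g\le2^{-j}$. Define
$$\varphi(z)=\int_0^zg\cdot\Big(1+\sum_{j\ge1}\chi_{G_j}\Big).$$
Then $\varphi$ is increasing and absolutely continuous, and $|\varphi(y)-\varphi(x)|\ge|y-x|$. So the condition in Definition 3.1 holds at each $x\notin N$.

Now fix $x\in N$ and $\varepsilon,\eta>0$. Take $C$ from Definition 3.5, and an integer $n\ge(C+|f(x)|)/\varepsilon$. If $y$ is close enough to $x$, then the interval between them lies in $G_1\cap\dots\cap G_n$. If also $y\notin X_x(Cg)$, then
$$|R(x,y)|\le\big(C+|f(x)|\big)\Big|\int_x^yg\Big|\le\varepsilon n\Big|\int_x^yg\Big|\le\varepsilon\,|\varphi(y)-\varphi(x)|.$$
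Thus the set $B$ on which $|R(x,y)|>\varepsilon|\varphi(y)-\varphi(x)|$ has $\overline d(B,x)\le\eta$. Since $B$ does not depend on $\eta$, it is thin at $x$. ∎

## 4 Continuity fails along fixed paths

For the ordinary integral, the variation function is continuous [Skv95]. One might hope that, in the approximate case, it becomes continuous once each $S_x$ is cut down to a small enough neighbourhood of $x$. This is false, as we now show. The example is not needed later, but it explains why the next section must choose new sets of density one.

We use the language of path derivatives [BOT84].

**Definition 4.1.** Fix an approximate gauge $P$. For a positive function $\delta$, put $P^\delta_x=P_x\cap(x-\delta(x),x+\delta(x))$.

- The *$P$-gauge integral* is given by Definition 2.3, using only the gauges $P^\delta$.
- The *$P$-Perron integral* is given by Definition 2.1, with continuity and derivates at $x$ computed as $y\to x$ within $P_x$.

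**Theorem 4.2.** *There are an approximate gauge $P$ and a $P$-gauge integrable function $f$ which has no minor function for the $P$-Perron integral.*

The idea is to put a sequence of bumps, all of the same height, at the left end of each gap of the Cantor set. The path at that endpoint avoids the bumps, but the paths at nearby points of the Cantor set run through them. By Baire category, this forces a jump.

*Proof.* Let $\mathcal C$ be the middle-thirds set. List its gaps as $(c_n,d_n)$, $n\ge1$, with lengths $\ell_n$. Put
$$K_n=\bigcup_{i\ge1}\big[c_n+2^{-i}\ell_n,\ c_n+(2^{-i}+4^{-i})\ell_n\big].$$
These intervals are disjoint, lie in $(c_n,d_n)$, and accumulate only at $c_n$. The set $K_n$ is thin at $c_n$. Let $P_{c_n}=[0,1]\setminus K_n$, and let $P_x=[0,1]$ at all other points.

On each interval of $K_n$, let $F$ be a nonnegative $C^1$ function with maximum $2^{-n}$, which vanishes at the endpoints along with its derivative. Let $F=0$ off $\bigcup_nK_n$. Put $f=F'$ off $\mathcal C$, and $f=0$ on $\mathcal C$.

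For each $x\in\mathcal C$ and each $N$, the set $P_x$ misses $K_1\cup\dots\cup K_N$ in some neighbourhood of $x$. In particular, $F$ is continuous at every $x$ along $P_x$.

**Claim 4.2.1.** *For every $\varepsilon>0$ there is $\delta$ such that (1) holds for all $P^\delta$-fine packings.*

*Proof of Claim 4.2.1.* Fix $N$ with $2^{1-N}\le\varepsilon/2$. For $x\notin\mathcal C$, choose $\delta(x)$ so that $|R(x,y)|\le\frac\varepsilon2|y-x|$ on $P^\delta_x$. For $x\in\mathcal C$, choose it so that $P^\delta_x$ misses $K_1\cup\dots\cup K_N$.

The intervals tagged outside $\mathcal C$ contribute at most $\varepsilon/2$ to (1). An interval $[u,v]$ tagged in $\mathcal C$ contributes at most $F(u)+F(v)$. Since the intervals do not overlap, each gap contains at most one such $u$ and at most one such $v$. So these intervals contribute at most $2\sum_{n>N}2^{-n}\le\varepsilon/2$. ∎

It follows that $f$ is $P$-gauge integrable.

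**Claim 4.2.2.** *There are no continuous function $W$ and positive function $\delta$ such that $F(y)\le W(y)-W(x)$ whenever $x\in\mathcal C$, $y\in P^\delta_x$ and $y>x$.*

*Proof of Claim 4.2.2.* Suppose there are. Let $D_k$ be the set of $x\in\mathcal C\setminus\{c_1,c_2,\dots\}$ with $\delta(x)>1/k$. By the Baire category theorem, some $D_k$ is dense in $\mathcal C\cap U$, where $U$ is an open interval meeting $\mathcal C$.

Pick $c_n\in U$. Choose points $x_j\in D_k$ increasing to $c_n$, and points $y_j$ decreasing to $c_n$ with $F(y_j)=2^{-n}$. For large $j$ we have $y_j\in P^\delta_{x_j}$. Hence $2^{-n}\le W(y_j)-W(x_j)\to0$, which is absurd. ∎

Now suppose that $m$ is a minor function for the $P$-Perron integral, and put $\theta=F-m$. Fix $u<v$ and $\varepsilon>0$. Shrink the $\delta$ of Claim 4.2.1 so that the difference quotients of $m$ at $x$ are at most $f(x)+\varepsilon$ on $P^\delta_x$. Summing over a $P^\delta$-fine partition of $[u,v]$ gives
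$$m(v)-m(u)\le F(v)-F(u)+2\varepsilon.$$
So $\theta$ is nondecreasing. It is also continuous at each $x$ along $P_x$, and $P_x$ accumulates at $x$ from each available side. Therefore $\theta$ is continuous.

Finally, let $x\in\mathcal C$. Since $f(x)=0$, we have $m(y)-m(x)\le y-x$ for all $y>x$ in $P_x$ close enough to $x$. As $F(x)=0$, the function $W(z)=\theta(z)+z$ contradicts Claim 4.2.2. ∎

Claim 4.2.2 also shows that the variation function of this pair, relative to any $P^\delta$, has a jump whenever it is finite.

## 5 Absolutely continuous control

We now prove the main step.

**Theorem 5.1.** *If $(F,f)$ has a control function, then it has an absolutely continuous one.*

The idea is as follows. We use the given control function $\psi$ to cover $[0,1]$ by countably many closed sets, on each of which $F$ is absolutely continuous. In a gap of such a set, $\psi$ bounds the movement of $F$ outside a proportion $\eta$ of the gap. We pay for this movement by placing an integrable spike at the end of the gap. The resulting exceptional set has small density, though not density zero. Adding up the constructions for all $\eta$ gives weak domination, and Proposition 3.6 does the rest.

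The division into a closed set and its gaps is modelled on the classical theory [Sak37]. Lemmas 5.2–5.4 reprove, in the form we need, the known generalised absolute continuity of indefinite AH-integrals; see [Lu96, SS12]. Related descriptive conditions appear in [Lia92, CL93]. For the ordinary integral, the analogue of Theorem 5.1 follows from Tolstov's theorem on parametric differentiation [Tol61].

Throughout this section, $\psi$ controls $(F,f)$. By Lemma 3.2, $F$ is approximately continuous.

### 5.1 Closed sets

Given $\varepsilon>0$, $0<\eta\le1/4$ and an integer $k\ge1$, define
$$\Psi(z)=\varepsilon\psi(z)+kz,\qquad B_x=\big\{y:\ |F(y)-F(x)|>|\Psi(y)-\Psi(x)|\big\},$$
$$A(\varepsilon,\eta,k)=\big\{x:\ \lambda(B_x\cap[x-h,x+h])\le\eta h\ \text{ for all } 0<h\le1/k\big\}.$$
The set $B_x$ shrinks as $k$ grows, and it is thin at $x$ once $k\ge|f(x)|$. So, for fixed $\varepsilon$ and $\eta$, the sets $A(\varepsilon,\eta,k)$ increase with $k$, and their union is $[0,1]$.

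**Lemma 5.2.** *If $x,x'\in A(\varepsilon,\eta,k)$ and $0<x'-x\le1/k$, then $|F(x')-F(x)|\le\Psi(x')-\Psi(x)$.*

*Proof.* Since $2\eta<1$, there is $y\in(x,x')$ outside $B_x\cup B_{x'}$. Then
$$|F(x')-F(x)|\le\big(\Psi(x')-\Psi(y)\big)+\big(\Psi(y)-\Psi(x)\big).\qquad∎$$

**Lemma 5.3.** *$F$ maps null sets to null sets.*

*Proof.* Let $Z$ be null. Fix $\varepsilon$ and $k$, and put $A_k=A(\varepsilon,\frac14,k)$. Cover $Z$ by countably many disjoint intervals $I_j\subseteq[0,1]$, each of length at most $1/k$, with total length at most $\varepsilon/k$.

By Lemma 5.2, the diameter of $F(A_k\cap I_j)$ is at most the oscillation of $\Psi$ on $I_j$. The intervals are disjoint and $\psi$ is monotone, so summing gives
$$\lambda\big(F(Z\cap A_k)\big)\le\varepsilon\big(\psi(1)-\psi(0)\big)+\varepsilon.$$
Lebesgue outer measure is continuous along increasing unions, so the same bound holds for $\lambda(F(Z))$. Now let $\varepsilon\to0$. ∎

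From now on we take $\varepsilon=1$. Fix $\eta$, $k$, and a nonempty set $A\subseteq A(1,\eta,k)$ of diameter at most $1/k$. Let $E$ be the closure of $A$, with $\alpha=\min E$ and $\beta=\max E$. A *gap* is a component of $[\alpha,\beta]\setminus E$. Define $L$ on $[\alpha,\beta]$ to equal $F$ on $E$, and to be affine on the closure of each gap.

**Lemma 5.4.** *$F$ is continuous relative to $E$, and $L$ is absolutely continuous.*

*Proof.* We first show that if $x_n\in A$ and $x_n\to z$, then $F(x_n)\to F(z)$. By passing to subsequences and using symmetry, we may suppose that $x_n<z$ for all $n$.

Fix $\gamma>0$. The set $T=\{y:|F(y)-F(z)|>\gamma\}$ is thin at $z$, and $\lambda(B_{x_n}\cap(x_n,z))\le(z-x_n)/4$. So for large $n$, we can pick $y_n\in(x_n,z)$ outside $T\cup B_{x_n}$. Then
$$|F(x_n)-F(z)|\le\gamma+\Psi(y_n)-\Psi(x_n).$$
Both $\Psi(x_n)$ and $\Psi(y_n)$ tend to the left limit $\Psi(z-)$. Hence $\limsup|F(x_n)-F(z)|\le\gamma$, as required.

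Thus the graph of $F$ over $A$ is dense in its graph over $E$. Together with the previous paragraph, this shows that $F$ is continuous relative to $E$. So $L$ is continuous.

By Lemma 5.2, the variation of $F$ along any finite increasing sequence in $A$ is at most $\Psi(1)-\Psi(0)$. By continuity, the same is true in $E$. So $L$ has bounded variation.

Finally, $L$ maps null sets to null sets, by Lemma 5.3 and because it is affine on the gaps. A continuous function of bounded variation with this property is absolutely continuous, by the Banach–Zarecki theorem [Sak37, Ch. VII]. ∎

### 5.2 Gaps

The next lemma builds the spikes. Approximate continuity determines their shape, but their mass depends only on the bound $b$.

**Lemma 5.5.** *Let $[c,c+\ell]\subseteq[0,1]$, and let $\ell,b>0$. Suppose that*
$$\lambda\big\{y\in(c,c+h]:\ |F(y)-F(c)|>b\big\}\le\eta h\qquad(0<h\le\ell). \tag{2}$$
*Then there is an integrable $g\ge0$, vanishing outside $(c,c+\ell)$, such that $\int g=2b$ and*
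$$\lambda\big(X_c(g)\cap(c,c+h]\big)\le2\eta h\qquad(0<h\le\ell).$$

*Proof.* Let $T_i=\{y:|F(y)-F(c)|>2^{-i}b\}$. Choose $\ell=h_0>h_1>\cdots$, tending to $0$, such that
$$\lambda\big(T_i\cap(c,c+h]\big)\le2^{-i}\eta h\qquad(0<h\le h_i).$$
For $i=0$ this is (2). For $i\ge1$ it can be arranged because $T_i$ is thin at $c$. Put
$$g=\sum_{i\ge0}\frac{2^{-i}b}{h_{i+1}}\,\chi_{(c,\,c+h_{i+1})}.$$
Then $\int g=2b$.

If $c+h_{i+1}<y\le c+h_i$, then $\int_c^yg\ge2^{-i}b$. So such a $y$ can lie in $X_c(g)$ only if it lies in $T_i$. Hence
$$X_c(g)\cap(c,c+h]\ \subseteq\ \bigcup_{i\ge0}T_i\cap\big(c,\ c+\min\{h,h_i\}\big].$$
The right side has outer measure at most $\sum_i2^{-i}\eta h=2\eta h$. ∎

**Lemma 5.6.** *There is an integrable $g\ge0$ such that $\overline d(X_x(g),x)\le4\eta$ for every $x\in A$.*

*Proof.* It is enough to find $g$ such that, for each $x\in A$,
$$\lambda\big(X_x(g)\cap(x,x+h]\big)\le2\eta h\quad\text{for all small } h>0. \tag{3}$$
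Indeed, the reflection $z\mapsto1-z$ then gives a second function which works on the left, and we add the two.

For a gap $J=(c,d)$, put $b_J=2\big(\Psi(d)-\Psi(c-)\big)$, where $\Psi(0-)$ means $\Psi(0)$. This number is positive. The increments $\Psi(d)-\Psi(c)$ over all gaps sum to at most $\Psi(1)-\Psi(0)$, and so do the jumps $\Psi(c)-\Psi(c-)$. Hence $\sum_Jb_J<\infty$.

**Claim 5.6.1.** *For each gap $J=(c,d)$, condition (2) holds with $\ell=d-c$ and $b=b_J$.*

*Proof of Claim 5.6.1.* Since $c\in E$ and $J$ misses $A$, there are $x_n\in A$ with $x_n\le c$ and $x_n\to c$. Fix $0<h\le d-c$. If $y\in(c,c+h]$ and $y\notin B_{x_n}$, then
$$|F(y)-F(c)|\le|F(x_n)-F(c)|+\Psi(d)-\Psi(x_n).$$
The right side does not depend on $y$. By Lemma 5.4, its upper limit as $n\to\infty$ is at most $b_J/2$.

So for large $n$, the set in (2) is contained in $B_{x_n}\cap[x_n,c+h]$. Since $c+h-x_n\le\beta-\alpha\le1/k$, this has outer measure at most $\eta(c+h-x_n)$. Let $n\to\infty$. ∎

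Lemma 5.5 now gives a function $g_J$ for each gap, with $\int g_J=2b_J$. We also need a spike at $\beta$. If $\beta<1$, approximate continuity gives (2) with $c=\beta$, $b=1$ and some small $\ell$; let $g_\beta$ be the resulting function. If $\beta=1$, let $g_\beta=0$. Put
$$g=|L'|\,\chi_{[\alpha,\beta]}+g_\beta+\sum_Jg_J.$$
This is integrable. The term $g_\beta$ gives (3) at $x=\beta$.

Now let $x\in A$ and $x<x+h\le\beta$, and take $y\in(x,x+h]$. There are two cases.

- If $y\in E$, then $|F(y)-F(x)|\le\int_x^y|L'|$. So $y\notin X_x(g)$.
- If $y$ lies in a gap $J=(c,d)$, then $x\le c$. Provided $y\notin X_c(g_J)$, we have
$$|F(y)-F(x)|\le|L(c)-L(x)|+|F(y)-F(c)|\le\int_x^c|L'|+\int_c^yg_J\le\int_x^yg.$$
So again $y\notin X_x(g)$.

If a gap $J$ meets $(x,x+h]$, then it does so in an initial segment of $J$. By Lemma 5.5, the points of $X_c(g_J)$ in that segment have outer measure at most $2\eta\,\lambda(J\cap(x,x+h])$. Summing over the gaps gives (3). ∎

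### 5.3 Putting the pieces together

*Proof of Theorem 5.1.* Consider all the nonempty sets
$$A(1,2^{-p},k)\cap\Big[\frac jk,\frac{j+1}k\Big]\qquad(p\ge2,\ k\ge1,\ 0\le j<k).$$
Apply Lemma 5.6 to each of them, with $\eta=2^{-p}$, and list the resulting functions as $g_1,g_2,\dots$. Put
$$g=1+\sum_{n\ge1}\frac{2^{-n}g_n}{1+\int g_n}.$$
Then $g$ is integrable, and each $g_n$ is at most $C_ng$ for some constant $C_n$.

Fix $x$ and $p\ge2$. The point $x$ lies in one of our sets with this value of $p$. For the corresponding $n$,
$$\overline d\big(X_x(C_ng),x\big)\le\overline d\big(X_x(g_n),x\big)\le4\cdot2^{-p}.$$
So $g$ weakly dominates $F$. By Lemma 3.2, $F'_{\rm ap}=f$ almost everywhere. The theorem now follows from Proposition 3.6. ∎

## 6 AH is equivalent to AP

We can now close the circle of implications.

**Theorem 6.1.** *A function is AH-integrable if and only if it is AP-integrable, and the integrals agree. More precisely, for functions $f$ and $F$ with $F(0)=0$, the following are equivalent:*

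1. *$F$ is the indefinite AP-integral of $f$.*
2. *$F$ is the indefinite AH-integral of $f$.*
3. *$(F,f)$ has a control function.*
4. *$(F,f)$ has an absolutely continuous control function.*
5. *$F'_{\rm ap}=f$ almost everywhere, and there is an integrable $g\ge1$ such that every $x\in[0,1]$ has a constant $C_x$ with*
$$|F(y)-F(x)|\le C_x\Big|\int_x^yg\Big|\quad\text{for approximately all } y \text{ near } x. \tag{$*$}$$

*Proof.* The first four statements are equivalent by the following cycle:

- 1 implies 2 by Proposition 2.6, applied on each $[0,z]$;
- 2 implies 3 by Proposition 3.3;
- 3 implies 4 by Theorem 5.1;
- 4 implies 1 by Proposition 3.4, after subtracting a constant from the control function.

Suppose $\varphi$ is as in 4. Then $(*)$ holds with $g=1+\varphi'$ and $C_x=1+|f(x)|$, so 5 follows from Lemma 3.2. Conversely, $(*)$ implies weak domination, so 5 implies 4 by Proposition 3.6.

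Finally, every AH-integrable function has an indefinite integral, by Lemma 2.5. So it is AP-integrable, with the same integral. The converse is Proposition 2.6. ∎

Combining this with Proposition 3.4 gives an approximate analogue of the Vitali–Carathéodory theorem.

**Corollary 6.2.** *Let $F$ be the indefinite AH-integral of $f$. There is an increasing, absolutely continuous $\varphi$ such that, for every $\varepsilon>0$, $F+\varepsilon\varphi$ is a major function of $f$ and $F-\varepsilon\varphi$ is a minor function of $f$.*

Next, we can describe the indefinite integrals without mentioning $f$, gauges, or decompositions of the interval.

**Corollary 6.3.** *A function $F$ with $F(0)=0$ is an indefinite AP-integral if and only if there is an integrable $g\ge1$ such that $(*)$ holds at every $x$, for some constant $C_x$.*

*Proof.* Necessity is part of Theorem 6.1. Conversely, $(*)$ makes $F$ approximately continuous everywhere, and hence measurable [Fed69, 2.9.13].

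Wherever $\int_0^xg$ has a finite derivative, $(*)$ bounds the difference quotients of $F$ for approximately all $y$ near $x$. A measurable function has a finite approximate derivative at almost every point where its difference quotients are bounded in this sense [Fed69, 3.1.8]. So $F'_{\rm ap}$ exists and is finite almost everywhere. Let $f=F'_{\rm ap}$ at those points and $f=0$ elsewhere. Then statement 5 of Theorem 6.1 holds. ∎

Tolstov showed that Perron's integral can be defined using differentiable major and minor functions, if infinite derivatives are allowed [Tol39]. The same is true for the AH-integral.

**Corollary 6.4.** *The AH-integral is obtained in Definition 2.1 even if we use only major and minor functions which have an approximate derivative, finite or infinite, at every point.*

*Proof.* Let $F$ be the indefinite AH-integral of $f$, and take $\varphi$ from Corollary 6.2. Choose a null $G_\delta$ set $N$, outside which $F'_{\rm ap}=f$ and $\varphi$ has a finite derivative.

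By Zahorski's theorem [Zah41], there is a continuous nondecreasing $\zeta$, with $\zeta(0)=0$, whose derivative is $+\infty$ on $N$ and exists finitely elsewhere. Then $M=F+\varepsilon\varphi+\varepsilon\zeta$ is a major function. Outside $N$, all three terms have finite approximate derivatives. On $N$, we have $\underline D(F+\varepsilon\varphi)\ge f>-\infty$, so $M'_{\rm ap}=+\infty$.

Minor functions are symmetric, and we let $\varepsilon\to0$. ∎

Finally, Skvortsov and Sworowski showed that the $L^r$ Henstock–Kurzweil integral, for $1\le r<\infty$, is contained in the AH-integral [SS22]. Theorem 6.1 therefore gives:

**Corollary 6.5.** *Every $L^r$ Henstock–Kurzweil integrable function is AP-integrable.*

By contrast, such a function need not be integrable in the $L^r$ Perron sense [MST22].

## 7 Conclusion

Here is a summary of what we have proved.

**Theorem 7.1 (summary of results).**

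1. *The approximate Henstock–Kurzweil integral coincides with Burkill's approximately continuous Perron integral.*
2. *Its major and minor functions may be taken to differ from the indefinite integral by absolutely continuous functions.*
3. *Its indefinite integrals are exactly the functions, vanishing at $0$, which satisfy $(*)$ everywhere for some integrable $g\ge1$.*
4. *The analogue of 1 fails for some fixed system of paths of density one.*

The proof of Theorem 5.1 discards a new small set in each of infinitely many gaps, and then adds up their measures. Theorem 4.2 shows that some freedom of this kind is needed. It would be interesting to know exactly how much.

**Question 7.2.** For which local systems does the gauge integral agree with the Perron integral defined by major and minor functions that are continuous with respect to the system?

**Question 7.3.** Is there a local system for which continuous control functions always suffice, but absolutely continuous ones do not?

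## Bibliography

[BDS96] B. Bongiorno, L. Di Piazza and V. Skvortsov. On continuous major and minor functions for the $n$-dimensional Perron integral. *Real Anal. Exchange* 22 (1996/97), 318–327.

[BM11] H. Bendová and J. Malý. An elementary way to introduce a Perron-like integral. *Ann. Acad. Sci. Fenn. Math.* 36 (2011), 153–164.

[BOT84] A. M. Bruckner, R. J. O'Malley and B. S. Thomson. Path derivatives: a unified view of certain generalized derivatives. *Trans. Amer. Math. Soc.* 283 (1984), 97–125.

[Bul83] P. S. Bullen. The Burkill approximately continuous integral. *J. Austral. Math. Soc. Ser. A* 35 (1983), 236–253.

[Bur32] J. C. Burkill. The approximately continuous Perron integral. *Math. Z.* 34 (1932), 270–278.

[CL93] T. S. Chew and K. Liao. The descriptive definitions and properties of the AP-integral and their application to the problem of controlled convergence. *Real Anal. Exchange* 19 (1993/94), 81–97.

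[Fed69] H. Federer. *Geometric Measure Theory*. Springer, 1969.

[Gor94] R. A. Gordon. *The Integrals of Lebesgue, Denjoy, Perron, and Henstock*. Graduate Studies in Mathematics 4, American Mathematical Society, 1994.

[Lia92] K. Liao. On the descriptive definition of the Burkill approximately continuous integral. *Real Anal. Exchange* 18 (1992/93), 253–260.

[Lu96] S. Lu. Notes on the approximately continuous Henstock integral. *Real Anal. Exchange* 22 (1996/97).

[MST22] P. Musial, V. Skvortsov and F. Tulone. The $HK_r$-integral is not contained in the $P_r$-integral. *Proc. Amer. Math. Soc.* 150 (2022).

[Sak37] S. Saks. *Theory of the Integral*. Second edition, Warsaw–Lwów, 1937.

[Skv95] V. A. Skvortsov. Continuity of $\delta$-variation and construction of continuous major and minor functions for the Perron integral. *Real Anal. Exchange* 21 (1995/96), 270–277.

[SS12] V. A. Skvortsov and P. Sworowski. The AP-Denjoy and AP-Henstock integrals revisited. *Czechoslovak Math. J.* 62 (2012), 581–591.

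[SS22] V. A. Skvortsov and P. Sworowski. On the relation between Denjoy–Khintchine and $\mathrm{HK}_r$-integrals. arXiv:2211.09269, 2022.

[SSS13] V. A. Skvortsov, T. Sworowska and P. Sworowski. On approximately continuous integrals (a survey). In *Traditional and Present-Day Topics in Real Analysis*, Łódź University Press, 2013.

[Tol39] G. P. Tolstov. Sur l'intégrale de Perron. *Mat. Sbornik* 5(47) (1939), 647–660.

[Tol61] G. P. Tolstov. Parametric differentiation and the narrow Denjoy integral. *Mat. Sbornik* 53(95) (1961), 387–392.

[Zah41] Z. Zahorski. Über die Menge der Punkte in welchen die Ableitung unendlich ist. *Tôhoku Math. J.* 48 (1941), 321–330.
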